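# Multiplicity one for the optimised Allen–Cahn mountain pass via a single barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bellettini's theorem: for a bumpy metric on a closed manifold of dimension 3 to 7, the lowest Allen–Cahn mountain pass between strictly stable solutions converges to a minimal hypersurface with multiplicity one. Apart from the standard convergence theorem that produces the limit, the proof uses only the maximum principle, linear elliptic estimates and one minimisation.

## 1. Introduction

Let $(N^{n+1},g)$ be a closed connected Riemannian manifold with $2\le n\le 6$. Let $W\in C^2(\mathbb R)$ be a double-well potential: $W\ge0$ vanishes exactly at $\pm1$, $W''(\pm1)>0$, $xW'(x)>0$ for $|x|>1$, and $W$ grows quadratically. We do not assume that $W$ is even. Put $\sigma=\int_{-1}^1\sqrt{2W}$ and
$$
E_\varepsilon(u)=\frac1\sigma\int_N\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon,\qquad S(u)=\varepsilon^2\Delta u-W'(u).
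$$
Critical points of $E_\varepsilon$ are called *solutions*. They satisfy $S(u)=0$ and $|u|\le1$. A solution is *stable* if the lowest eigenvalue of $-\Delta+\varepsilon^{-2}W''(u)$ is nonnegative, and *strictly stable* if it is positive. The constants $\pm1$ are strictly stable.

Bellettini [B] considers the minmax value
$$
c_\varepsilon=\inf_\gamma\ \max\, E_\varepsilon\circ\gamma ,
$$
where $\gamma$ ranges over continuous paths in $W^{1,2}(N)$ joining two distinct strictly stable solutions. It is at most the mountain-pass value between $-1$ and $1$, so it stays bounded as $\varepsilon\to0$ [Gu]. His construction takes solutions $u_\varepsilon$ of Morse index at most one with $E_\varepsilon(u_\varepsilon)=c_\varepsilon$, and then any limit $V$ of the associated varifolds along a sequence $\varepsilon\to0$.

A metric is *bumpy* if no closed immersed minimal hypersurface has a nontrivial Jacobi field. Bumpy metrics are Baire generic [Wh].

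**Theorem 1** ([B, Theorem 1.1]). *If $g$ is bumpy, every such $V$ is the multiplicity-one varifold of a smooth closed embedded minimal hypersurface.*

### Known proofs

Bellettini distinguishes two cases, according to whether the double cover of a component $M$ of the limit is strictly stable or unstable. In the first case he quotes the multiplicity-one theorem of Guaraco–Marques–Neves [GMN]. In the second he joins $-1$ to a stable solution by a path of energy less than twice the area of $M$. That path uses four explicit deformations, gradient flows of two functionals, and a comparison with mean curvature flow [I]. To show that its endpoint is strictly stable, he uses [GMN] again, Gaspar's work [Ga], and upper semicontinuity of the nullity. The last fact is [CM, Theorem 5.11], and rests on second-order estimates for nodal sets.

A second route proves more, namely multiplicity one for all sequences of bounded energy and index, when $W$ is even. It is due to Chodosh–Mantoulidis [CM] for $n=2$, Florit-Simon–Serra [FS] for $n=3$ and the quartic potential, and Liu–Luo–Wang–Wei–Wei–Wu [L+] for $n\le6$. It requires a sheeting theorem and the Toda-system analysis of [WW, CM], and is much longer.

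### What is new

We keep Bellettini's two cases, but prove both directly, without any of the results just listed.

1. One explicit barrier serves both cases (Lemma 2). It remains valid down to distance $O(\varepsilon^2)$ from $M$. In the strictly stable case it therefore determines the solution up to an error $O(\varepsilon)$, and multiplicity one can be read off. The barriers of [GMN], and of the anisotropic version [CL], reach distance $O(\varepsilon)$ and are followed by a classification of entire solutions.
2. At this precision, strict stability follows from a single test function (Corollary 4). No regularity theory for level sets is needed.
3. The path is one formula evaluated along two line segments, followed by one minimisation (Section 5). No flow is used.

Several ideas are borrowed. Sliding towards a strictly stable hypersurface comes from [GMN]. Opening a hole in a doubled hypersurface comes from [B] and [KMN]. Lowering a profile by a constant to get a subsolution goes back to Fife–McLeod [FM]. Profile correctors, and the linear Liouville property reproved in Section 4, are familiar from gluing constructions such as [dPKW]. Lemma 5 is a variant of minimisation in an order interval, as in [Ho].

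## 2. Background and notation

Let $M$ be a closed connected embedded minimal hypersurface, with area $|M|$. The function $q=|A|^2+\operatorname{Ric}(\nu,\nu)$ is well defined even if $M$ is one-sided. Let $\lambda=\lambda(M)$ be the lowest eigenvalue of $-\Delta_M-q$ on *functions*, with eigenfunction $\eta>0$:
$$
\Delta_M\eta+q\eta=-\lambda\eta .
$$
If $\lambda=0$, then $\eta\nu$ is a Jacobi field on the unit normal bundle $\tilde M$, which doubly covers $M$. So **$\lambda(M)\ne0$ for a bumpy metric**. This is our only use of bumpiness.

We use the standard convergence theorem, which gives no information on the multiplicities.

**Theorem A** ([HT, T, TW, Wi, Gu]; for (c) in this form see [Hi, Theorem A]). *Let $u_\varepsilon$ be a sequence of solutions with $\varepsilon\to0$ and with bounded energy and index. Along a subsequence, there are disjoint smooth closed connected embedded minimal hypersurfaces $M_1,\dots,M_\ell$, with $\ell\ge0$, and integers $m_j\ge1$ such that:*

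*(a) the varifolds converge to $\sum m_jM_j$, and the energy measures converge to $\sum m_j\mathcal H^n|_{M_j}$;*

*(b) $|u_\varepsilon|\to1$ locally uniformly outside $\bigcup M_j$;*

*(c) if the $u_\varepsilon$ are stable, then $\lambda(M_j)\ge0$ for all $j$.*

This theorem is usually stated for $W\in C^3$. Our arguments need only $C^2$, so they cover every potential for which it, and hence the construction of $V$, is available.

Constants $c,C>0$ are independent of $\varepsilon$. The symbol $o(1)$ refers to $\varepsilon\to0$, and $O(\varepsilon^\infty)$ means $O(\varepsilon^p)$ for every $p$. We need two standard consequences of the maximum principle.

**Touching.** If $S(w)>0$, then $w$ cannot touch a solution $u$ from below at an interior point, since at such a point $S(w)\le S(u)=0$.

**Decay.** If solutions $u$ tend uniformly to $\pm1$ on an open set, then $u\mp1=O(\varepsilon^\infty)$ in $C^2$ on compact subsets. Indeed, $f=1-|u|$ satisfies $\varepsilon^2\Delta f\ge cf$. Compare $f$ on a small ball $B_\varrho(p)$ with $\exp\big((\operatorname{dist}(\cdot,p)^2-\varrho^2)/\varepsilon\big)$, and apply interior estimates.

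**Fermi coordinates.** For small $r$, the normal exponential map makes $T=\tilde M\times[-r,r]$ a double cover of a tube around $M$. It identifies $\tilde M\times(0,r]$ with the tube minus $M$. When several $M_j$ are present we take their tubes disjoint. We lift functions to $T$ and use coordinates $(y,t)$. The metric is $dt^2+g_t$, and
$$
\Delta=\partial_t^2+h\,\partial_t+\Delta_{g_t},\qquad h=\Delta t=-qt+O(t^2),\qquad d\mathrm{vol}=\big(1-\tfrac12qt^2+O(t^3)\big)\,dy\,dt. \tag{1}
$$
Fix a cutoff $0\le\chi(t)\le1$, equal to $1$ for $|t|\le r/4$ and supported in $|t|<r/2$.

For small $s$, let $d_s$ be the signed distance to the graph $\{t=s\eta(y)\}$, positive above it. It is smooth in $(y,t,s)$, and $d_0=t$. Differentiating $|\nabla d_s|^2=1$ and $d_s(y,s\eta(y))=0$ at $s=0$ gives $d_s=t-s\eta+O(s^2)$ in $C^2$. Hence
$$
\Delta d_s=-qt-s\Delta_M\eta+O(s^2+t^2)=-q\,d_s+\lambda s\eta+O(s^2+d_s^2). \tag{2}
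$$

**The profile.** Let $H:\mathbb R\to(-1,1)$ solve $H'=\sqrt{2W(H)}$. Then $H''=W'(H)$ and $\int H'^2=\sigma$. As $z\to\pm\infty$ we have $H''/H'\to\mp\sqrt{W''(\pm1)}$, so $H\mp1$, $H'$, $H''$ and $H'''$ decay exponentially. Translate $H$ so that $\int zH'(z)^2\,dz=0$. Define $k$ by $k(0)=0$ and
$$
k'(z)=H'(z)^{-2}\int_{-\infty}^z aH'(a)^2\,da=-H'(z)^{-2}\int_z^{\infty} aH'(a)^2\,da .
$$
Then
$$
H'k''+2H''k'=zH',\qquad |k'|+|k''|\le C(1+|z|),\qquad |k|\le C(1+z^2). \tag{3}
$$

## 3. The barrier

Suppose $\lambda\ne0$. We have $W''(H)\ge c$ for large $|z|$, and $H'\ge c$ on the remaining compact interval. So for every sufficiently small $\theta>0$,
$$
\inf_{y,z}\ \big[\,|\lambda|\,\eta(y)H'(z)+\theta\,W''(H(z))\,\big]>0. \tag{4}
$$
Fix such a $\theta$, and define on $T$
$$
z=(\operatorname{sgn}\lambda)\,\frac{d_s}\varepsilon,\qquad \zeta=z+\varepsilon^2q(y)k(z),\qquad w_s=H(\zeta)-\theta\varepsilon s .
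$$
Since $\varepsilon|z|\le C$, we have $|\zeta-z|\le C\varepsilon^2(1+z^2)\le C$.

**Lemma 2.** *There are $s_0,C_0,c>0$ such that, for small $\varepsilon$, we have $S(w_s)\ge c\,\varepsilon s$ on $T$ whenever $C_0\varepsilon^2\le s\le s_0$.*

*Proof.* The chain rule gives
$$
S(H(\zeta))=H''(\zeta)\big(\varepsilon^2|\nabla\zeta|^2-1\big)+H'(\zeta)\,\varepsilon^2\Delta\zeta .
$$
From $\varepsilon|\nabla z|=1$, (2) and (3),
$$
\begin{aligned}
\varepsilon^2|\nabla\zeta|^2-1&=2\varepsilon^2qk'+O\big(\varepsilon^3(1+z^2)\big),\\
\varepsilon^2\Delta\zeta&=\varepsilon^2q\,(k''-z)+\varepsilon s|\lambda|\eta+O\big(\varepsilon s^2+\varepsilon^3(1+z^2)\big).
\end{aligned}
$$
Both expressions are $O(\varepsilon)$. By exponential decay, replacing $\zeta$ by $z$ changes $H$, $H'$ and $H''$ by $O(\varepsilon^2)$. After this replacement the terms containing $q$ cancel by (3), and we get
$$
S(H(\zeta))=\varepsilon s|\lambda|\eta H'(z)+O(\varepsilon s^2+\varepsilon^3).
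$$
Subtracting the constant $\theta\varepsilon s$ from $H(\zeta)$ adds $\theta\varepsilon s\,\big(W''(H(z))+o(1)\big)$ to $S$. Therefore
$$
\frac{S(w_s)}{\varepsilon s}=|\lambda|\eta H'(z)+\theta W''(H(z))+O\Big(s+\frac{\varepsilon^2}s\Big)+o(1).
$$
Take $s_0$ small and $C_0$ large, and use (4). ∎

We decrease $s_0$ if necessary so that $s_0\eta<r/16$.

## 4. The case $\lambda>0$

Write $d_yu$ for the differential of $u$ in the $y$ variables.

**Proposition 3.** *In the situation of Theorem A, suppose that $M=M_j$ has $\lambda>0$. Then $M$ is two-sided and $m_j=1$. Moreover, for one choice of normal, $u=u_\varepsilon$ satisfies, uniformly on $\{|t|\le r/2\}$,*
$$
u=H(t/\varepsilon)+O(\varepsilon),\qquad \varepsilon\,\partial_tu=H'(t/\varepsilon)+O(\varepsilon),\qquad |d_yu|=o(1). \tag{5}
$$

*Proof.* We work on one connected component of $T$. By (b), we may take the subsequence in Theorem A so that $u$ tends to constants $a_\pm\in\{-1,1\}$ on $\{\pm t>0\}$. We will use two symmetries of the setting. One is $t\mapsto-t$. The other is $u\mapsto-u$, which replaces $W(x)$ by $W(-x)$ and $H(z)$ by $-H(-z)$.

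*Step 1: if $a_+=1$, then $u\ge H(t/\varepsilon)-C\varepsilon$.*

Let $C_0\varepsilon^2\le s\le s_0$. On a set at a fixed positive distance above $\{t=0\}$, Decay gives
$$
u=1-O(\varepsilon^\infty)>1-\theta\varepsilon s>w_s .
$$
On a set at a fixed positive distance below the graph of $s\eta$,
$$
w_s=-1-\theta\varepsilon s+O(\varepsilon^\infty)<-1\le u .
$$
Hence $w_{s_0}<u$ everywhere, and $w_s<u$ on $\{t=\pm r\}$ for all these $s$. Decrease $s$ from $s_0$ to $C_0\varepsilon^2$. By Lemma 2 and Touching, there is no first point of contact. So $u>w_{C_0\varepsilon^2}=H(t/\varepsilon)+O(\varepsilon)$.

*Step 2: $a_+\neq a_-$.*

Otherwise we may assume $a_+=a_-=1$. Applying Step 1 from both sides gives
$$
u\ge H(|t|/\varepsilon)-C\varepsilon>a,\qquad\text{where } a=H(-1).
$$
Take any $b<1$ so close to $1$ that $b>a$, $W'(b)<0$ and $W>W(b)$ on $[a,b)$. Let $P$ solve
$$
P''=W'(P)+\delta,\qquad P(0)=b,\qquad P'(0)=0 .
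$$
For $\delta=0$ we have $P'^2=2(W(P)-W(b))$, so $P$ descends below $a$ on both sides of $0$. By continuous dependence we can fix $\delta>0$ and $R$ such that $P<1$ on $[-R,R]$ and $P(\pm R)<a$.

Consider $P((t-\tau)/\varepsilon)$ on the slab $|t-\tau|\le R\varepsilon$, where $|\tau|\le r/2$. It satisfies $S=\delta+\varepsilon hP'>0$. It lies strictly below $u$ on the boundary of the slab, and on the whole slab when $\tau=r/2$. Slide $\tau$ down to $-r/2$. Touching gives $u>b$ on $\{|t|\le r/2\}$.

As $b$ was arbitrary, $u\to1$ uniformly there. By Decay, no energy concentrates on $M$. This contradicts $m_j\ge1$.

*Step 3: multiplicity one.*

By Step 2, $M$ is two-sided, and we choose the normal so that $a_\pm=\pm1$. Step 1 and its image under both symmetries show that
$$
\rho=\big(u-H(t/\varepsilon)\big)/\varepsilon
$$
is uniformly bounded. With $H$ and $H'$ evaluated at $t/\varepsilon$, and using $h=O(t)$,
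$$
\varepsilon^2\Delta\rho=\frac{W'(u)-W'(H)}\varepsilon-hH'=W''(H)\rho+o(1). \tag{6}
$$
Interior estimates at scale $\varepsilon$ give $\varepsilon|\nabla\rho|\le C$ on $\{|t|\le r/2\}$. This proves the first two claims in (5). It also gives
$$
\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon=\frac{H'^2}\varepsilon+O(H'+\varepsilon).
$$
So the energy in $\{|t|\le r/2\}$ tends to $|M|$, which means $m_j=1$.

*Step 4: $d_yu=\varepsilon\,d_y\rho\to0$.*

Blow up $\rho$ at scale $\varepsilon$ around any sequence of points in $\{|t|\le r/2\}$. By (6), a subsequence converges in $C^1_{\rm loc}$ to a bounded function $\bar\rho(y,z)$ on $\mathbb R^n\times\mathbb R$. We must show that $\bar\rho$ is independent of $y$.

If $|t|/\varepsilon\to\infty$ at the chosen points, then $\Delta\bar\rho=W''(\pm1)\bar\rho$, so $\bar\rho=0$. Otherwise, after a translation, $\Delta\bar\rho=W''(H(z))\bar\rho$. For $e\in\mathbb R^n$, both $\partial_e\bar\rho$ and $H'$ are bounded solutions of this equation. Choose $R$ such that $W''(H)\ge c$ for $|z|\ge R$, and put
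$$
\mu=\sup_{|z|\le R}\ \partial_e\bar\rho/H' .
$$
The maximum principle in $\{|z|>R\}$ gives $\partial_e\bar\rho\le\mu H'$ everywhere. Some limit of $y$-translates of $\bar\rho$ attains equality at a point, hence everywhere by the strong maximum principle. That limit is bounded, so $\mu=0$. Thus $\partial_e\bar\rho\le0$ for every $e$, and $\bar\rho$ is independent of $y$. ∎

**Corollary 4.** *Let $g$ be bumpy and $\Lambda>0$. For small $\varepsilon$, every stable solution $v$ with $E_\varepsilon(v)\le\Lambda$ is strictly stable.*

*Proof.* Suppose this fails along a sequence $\varepsilon\to0$, and write $L=\Delta-\varepsilon^{-2}W''(v)$. Then $L\varphi=0$ for some $\varphi>0$. The Harnack inequality and gradient estimate at scale $\varepsilon$ give $\varepsilon|\nabla\varphi|\le C\varphi$.

Apply Theorem A. By (c) and bumpiness, every $\lambda(M_j)$ is positive, so $v$ satisfies (5) near every $M_j$. Differentiating the equation in $t$, using (1), gives
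$$
L(\partial_tv)=-(\partial_th)\,\partial_tv-(\partial_t\Delta_{g_t})v .
$$
Therefore
$$
L(\eta\,\partial_tv)=(\Delta_{g_t}\eta-\eta\,\partial_th)\,\partial_tv+D(d_yv),
$$
where
$$
D(d_yv)=2\langle d_y\eta,\partial_td_yv\rangle-\eta\,(\partial_t\Delta_{g_t})v .
$$
Here $D$ is a first-order linear operator with smooth coefficients independent of $\varepsilon$. Also $\Delta_{g_t}\eta-\eta\,\partial_th=-\lambda\eta+O(t)$. So (5) yields
$$
L(\varepsilon\eta\,\partial_tv)=-\lambda\eta H'(t/\varepsilon)+O(\varepsilon)+\varepsilon D(d_yv).
$$

Choose $\theta$ so that (4) holds for every $M_j$, and set
$$
\Psi=\theta\varepsilon^2+\sum_j\varepsilon\chi\eta\,\partial_tv ,
$$
with one summand in each tube. We have $L(\theta\varepsilon^2)=-\theta W''(v)$. Outside the sets $\{|t|<r/4\}$, Decay gives $L\Psi=-\theta W''(\pm1)+o(1)$. Inside them we use (4) and (5). Altogether,
$$
L\Psi\le-c+\sum_j\varepsilon\chi D(d_yv)\qquad\text{on }N .
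$$
Multiply by $\varphi$ and integrate, moving $D$ onto $\chi\varphi$ by parts. Since $|d_yv|=o(1)$,
$$
0=\int_N\varphi\,L\Psi\le-c\int_N\varphi+o(1)\int_N\varepsilon\big(\varphi+|\nabla\varphi|\big)=(-c+o(1))\int_N\varphi .
$$
This is a contradiction. ∎

## 5. The case $\lambda<0$

**Lemma 5.** *Fix $\varepsilon$. Let $w\in C^2(N)$ and $U\in W^{1,2}(N)$ satisfy $S(w)>0$, $-2\le w\le U\le1$ and $E_\varepsilon(U)<\Lambda$. Then a path in $\{E_\varepsilon<\Lambda\}$ joins $U$ to a stable solution $v>w$.*

*Proof.* Let $K=\{u\in W^{1,2}:w\le u\le2\}$, and let $\mathcal C$ be the path component of $U$ in $K\cap\{E_\varepsilon<\Lambda\}$. Fix $\kappa>\max_{[-2,2]}|W''|$.

Take a minimising sequence $u_i$ for $E_\varepsilon$ in $\mathcal C$, with $E_\varepsilon(u_i)\le E_\varepsilon(U)$. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $v\in K$ with $E_\varepsilon(v)\le\inf_{\mathcal C}E_\varepsilon$. The functional $E_\varepsilon+\frac{\kappa}{2\sigma\varepsilon}\|\cdot\|_{L^2}^2$ is convex on $K$. So on the segment from $u_i$ to $v$, for large $i$,
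$$
E_\varepsilon\le E_\varepsilon(U)+\frac{\kappa}{8\sigma\varepsilon}\|u_i-v\|_{L^2}^2<\Lambda .
$$
Thus $v$ belongs to $\mathcal C$ and minimises $E_\varepsilon$ there.

Let $\hat v$ solve $(\kappa-\varepsilon^2\Delta)\hat v=\kappa v-W'(v)$. The function $\kappa x-W'(x)$ increases on $[-2,2]$, and $S(w)>0>S(2)$. So the maximum principle gives $\hat v\in K$. By minimality,
$$
0\le\sigma\varepsilon\,E_\varepsilon'(v)[\hat v-v]=-\int_N\big(\varepsilon^2|\nabla(\hat v-v)|^2+\kappa(\hat v-v)^2\big).
$$
Hence $\hat v=v$, and $v$ is a solution. Then $v\le1$, and $v>w$ by Touching. So $v+\tau\psi\in\mathcal C$ for every smooth $\psi$ and small $|\tau|$. Therefore $v$ is stable. ∎

**Proposition 6.** *If $\lambda(M)<0$, there is $\Lambda<2|M|$ such that, for small $\varepsilon$, a path in $\{E_\varepsilon<\Lambda\}$ joins $-1$ to a stable solution $v\not\equiv-1$.*

*Proof.* Let $Q(f)=\int_M(|\nabla f|^2-qf^2)$, so that $Q(2\eta)<0$. Since $n\ge2$, points have zero capacity in $M$. That is, there are smooth functions $\beta$ of arbitrarily small $W^{1,2}$ norm, each equal to $1$ on some ball. Taking $f_0=2\eta-(1+2\max\eta)\beta$, we can therefore arrange that

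- $f_0\le-1$ on a ball $B\subset M$;
- $Q\le-c<0$ on the segment from $f_0$ to $2\eta$.

Let $f$ run along the two segments $-1\to f_0\to2\eta$ in $C^\infty(M)$. For small $s>0$ put
$$
U_f=-1+\chi(t)\Big(1+H\Big(\frac{sf(y)-t}\varepsilon\Big)\Big),\qquad t=\operatorname{dist}(\cdot,M),
$$
and $U_f=-1$ outside the tube. These are Lipschitz functions on $N$ with values in $[-1,1]$, and they form a continuous path in $W^{1,2}(N)$.

*The energy of the path.* Fix $s$ with $s|f|<r/8$ along the path. The region $t\ge r/4$ contributes $O(\varepsilon^\infty)$. Elsewhere the energy density is
$$
\frac1{\sigma\varepsilon}\,H'\Big(\frac{sf-t}\varepsilon\Big)^2\cdot\Big(1+\frac{s^2}2|\nabla f|_{g_t}^2\Big).
$$
The first factor is a probability density in $t\in\mathbb R$ that concentrates at $t=sf(y)$. By (1), each of the two normal segments issuing from $y\in M$ therefore contributes at most
$$
1+\frac{s^2}2\big(|\nabla f|^2-qf^2\big)+O(s^3)+o(1),
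$$
and it contributes only $o(1)$ if $f(y)\le-1$. These bounds are uniform in $y$ and along the path. On the first segment $f\le-1$ on $B$. Hence
$$
E_\varepsilon(U_f)\le
\begin{cases}
2|M|-2|B|+O(s^2)+o(1)&\text{on the first segment},\\
2|M|-cs^2+O(s^3)+o(1)&\text{on the second segment}.
\end{cases}
$$
Fix $s\le s_0$ small enough. Then there is $\Lambda\in(0,2|M|)$ such that $E_\varepsilon(U_f)<\Lambda$ along the whole path for small $\varepsilon$. The starting point $U_{-1}$ equals $-1+O(\varepsilon^\infty)$ in $W^{1,\infty}$, so we join it to $-1$ linearly.

*The endpoint.* Consider the barrier $w_s$ on $\tilde M\times(0,r]\subset N$. Away from the graph of $s\eta$, it is $O(\varepsilon^\infty)$-close in $C^2$ to $1-\theta\varepsilon s$ below the graph and to $-1-\theta\varepsilon s$ above it. Using fixed cutoffs, make it equal to these constants on $\{t\le\frac12s\eta\}$ and $\{t\ge\frac32s\eta\}$ respectively, and extend it by these constants to $w\in C^2(N)$. The cutoff errors are smaller than the margin $c\varepsilon s$ in Lemma 2, so $S(w)>0$ on $N$.

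On $\{t\le\frac32s\eta\}$ we have $U_{2\eta}=1-O(\varepsilon^\infty)>1-\theta\varepsilon s\ge w$. Elsewhere $U_{2\eta}\ge-1>w$. Lemma 5 now continues the path from $U_{2\eta}$ to a stable solution $v>w$. As $w>0$ on $M$, we have $v\not\equiv-1$. ∎

## 6. Proof of Theorem 1

By Theorem A, $V=\sum m_jM_j$ and, along a subsequence, $c_\varepsilon=E_\varepsilon(u_\varepsilon)\to\sum m_j|M_j|$.

The sum is not empty. Otherwise there would be mountain-pass solutions whose energies are positive and tend to zero. By (b) they would tend uniformly to $1$ or $-1$. The inequality $\varepsilon^2\Delta f\ge cf$ from Decay would then hold on all of $N$ and force them to equal $\pm1$, which have zero energy.

Fix $j$. By bumpiness, $\lambda(M_j)\ne0$. If $\lambda(M_j)>0$, then $m_j=1$ by Proposition 3.

If $\lambda(M_j)<0$, Proposition 6 joins $-1$ to a different stable solution below a level $\Lambda<2|M_j|$ that is independent of $\varepsilon$. By Corollary 4, that solution is strictly stable for small $\varepsilon$. So the path is admissible in the definition of $c_\varepsilon$, and
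$$
m_j|M_j|\le\lim c_\varepsilon\le\Lambda<2|M_j| .
$$
Hence $m_j=1$ in this case too. ∎
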